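\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ibd}{\int_{\partial\Omega}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\Tmax}{T_{\max}}

\title{A short proof of boundedness and stabilization in a
parabolic--elliptic chemotaxis--consumption model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Fuest, Lankeit and Mizukami proved that the system
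\begin{align*}
 n_t&=\Delta n-\nabla\cdot(n\nabla c),\\
 0&=\Delta c-nc,
\end{align*}
with zero total flux for $n$ and the Robin condition $\partial_\nu c=(\gamma-c)g$, has global
bounded classical solutions in smooth bounded domains of any dimension, and that these approach a
steady state under a smallness condition. We give a short proof of both results. It rests on a
Duhamel formula for the ordinary Neumann heat semigroup, which remains valid although
$\partial_\nu n\neq0$. The proof also yields an explicit smallness condition and an exponential rate
of convergence.
\end{abstract}

\section{Introduction}

\textbf{Consumption models and oxygen influx.}
Aerobic bacteria swim towards the oxygen that they use up. Without fluid motion, the model of
\cite{tuval} for the bacterial density $n$ and the oxygen concentration $c$ reads
$n_t=\Delta n-\nabla\cdot(n\nabla c)$, $c_t=\Delta c-nc$. In an insulated container the oxygen runs
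out and solutions become homogeneous; see \cite{taowin} and the survey \cite{LW}. If oxygen may
enter through the boundary, as proposed in \cite{braukhoff}, the equilibria are different.
Braukhoff and Lankeit \cite{BL} showed that
\begin{equation}\label{stat}
 \begin{cases}
  0=\Delta n_\infty-\nabla\cdot(n_\infty\nabla c_\infty),\qquad
  0=\Delta c_\infty-n_\infty c_\infty &\text{in }\Om,\\
  \partial_\nu n_\infty=n_\infty\partial_\nu c_\infty,\qquad
  \partial_\nu c_\infty=(\gamma-c_\infty)g &\text{on }\partial\Om
 \end{cases}
\end{equation}
has exactly one solution of each positive mass, and that this solution is not constant.

\medskip\noindent
\textbf{The parabolic--elliptic problem.}
Fuest, Lankeit and Mizukami \cite{FLM} studied the evolution problem
\begin{equation}\label{sys}
 \begin{cases}
  n_t=\Delta n-\nabla\cdot(n\nabla c) &\text{in }\Om\times(0,\infty),\\
  0=\Delta c-nc &\text{in }\Om\times(0,\infty),\\
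  \partial_\nu n=n\partial_\nu c,\qquad \partial_\nu c=(\gamma-c)g
     &\text{on }\partial\Om\times(0,\infty),\\
  n(\cdot,0)=n_0 &\text{in }\Om.
 \end{cases}
\end{equation}
Their proof of global existence applies the Leray--Schauder theorem to smooth compatible data, with
an a priori bound from a Moser iteration. Continuous data are then reached by approximation, using
a positive lower bound for $n$ and a stability estimate.

Ahn, Kang and Lee \cite{AKL} later treated tensor-valued sensitivities. They obtain local solutions
by a contraction argument built on $L^p$ energy estimates, and for \eqref{sys} in higher dimensions
they refer to Moser iteration. Knosalla \cite{knosalla} added logistic growth and proved
boundedness, again by iteration, and exponential convergence for small $\gamma$, for initial data
in $W^{1,p}(\Om)$, $p>N$. For Dirichlet conditions on the signal see \cite{YA,KL}.

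\medskip\noindent
\textbf{Main results.}
We reprove the two theorems of \cite{FLM} under their original hypotheses:
\begin{equation}\label{A}\tag{A}
 \begin{gathered}
 \Om\subset\R^N,\ N\ge1,\text{ is a smooth bounded domain},\qquad \gamma>0,\\
 0<g\in C^{1+\beta}(\partial\Om)\text{ for some }\beta\in(0,1),\qquad 0<n_0\in C^0(\Ombar).
 \end{gathered}
\end{equation}

\begin{thm}\label{th:ex}
Assume \eqref{A}. Then \eqref{sys} has exactly one classical solution with
\begin{equation}\label{class}
 n\in C^0(\Ombar\times[0,\infty))\cap C^{1,0}(\Ombar\times(0,\infty))
      \cap C^{2,1}(\Om\times(0,\infty)),\qquad
 c\in C^{2,0}(\Ombar\times(0,\infty)).
\end{equation}
Both components are nonnegative, and $n$, $c$ and $\nabla c$ are bounded in $\Om\times(0,\infty)$.
\end{thm}

For the second theorem, let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$. By
the Poincar\'e and trace inequalities, there is $C_\Om>0$, depending only on $\Om$, such that
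\begin{equation}\label{poincare}
 \lambda_1\io w^2\le\io|\nabla w|^2\quad\text{and}\quad \ibd w^2\le C_\Om\io|\nabla w|^2
 \qquad\text{for }w\in H^1(\Om)\text{ with }\io w=0.
\end{equation}

\begin{thm}\label{th:conv}
Assume \eqref{A}, let $m\defs\io n_0$, and suppose that
\begin{equation}\label{small}
 \delta\defs1-\frac{C_\Om}{2}\,\gamma\|g\|_{L^\infty(\partial\Om)}
   -\frac{\gamma\e^{\gamma}}{2}\sqrt{\frac{m}{\lambda_1|\Om|}}>0 .
\end{equation}
Then \eqref{stat} has exactly one solution $(n_\infty,c_\infty)\in(C^1(\Ombar)\cap C^2(\Om))^2$
with $\io n_\infty=m$, and there are $C,\omega>0$ such that
\[
 \|n(\cdot,t)-n_\infty\|_{L^\infty(\Om)}+\|c(\cdot,t)-c_\infty\|_{C^1(\Ombar)}\le C\e^{-\omega t}
 \qquad\text{for all }t>0.
\]
In particular, this conclusion holds for all data with $m\le m_0$,
$\|g\|_{L^\infty(\partial\Om)}\le C_g$ and $\gamma<\gamma_0$ if either
\begin{enumerate}
 \item[(i)] $m_0,C_g>0$ are arbitrary and $\gamma_0=\gamma_0(\Om,m_0,C_g)>0$ is sufficiently
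 small, or
 \item[(ii)] $\gamma_0>0$ is arbitrary and $m_0,C_g>0$ are sufficiently small, depending on $\Om$
 and $\gamma_0$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are \cite[Theorem~1.2]{FLM}, here with a rate. We do not address convergence
without a smallness condition.

\paragraph{Plan of the paper.}
In \cite{FLM} the semigroup method is set aside because $n$ does not satisfy a homogeneous Neumann
condition. However, the \emph{total} flux $\nabla n-n\nabla c$ has zero normal component. Hence no
boundary term appears when the first equation is tested with a solution of the Neumann heat
equation, and we obtain
\[
 n(t)=\e^{t\Delta}n_0+\int_0^t\big(\nabla\e^{(t-s)\Delta}\big)^*(n\nabla c)(s)\ds .
\]
This formula, with one estimate for the adjoint $(\nabla\e^{t\Delta})^*$, does most of the work. It
gives existence and uniqueness directly for continuous data, and it gives H\"older continuity for
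$t>0$. It also turns a single $L^{N+1}$ bound into a uniform bound, and $L^2$ decay into uniform
decay. We therefore need no Moser or De Giorgi iteration, no approximation of the data and no lower
bound for $n$. The fractional trace interpolation of \cite{FLM} is replaced by \eqref{poincare} and
a short compactness argument (Appendix~\ref{sec:app}). Theorem~\ref{th:ex} is proved in
Section~\ref{sec:ex} and Theorem~\ref{th:conv} in Section~\ref{sec:conv}.

The individual tools have precedents. The testing procedures for $\io n^p$ and
$\io(n-n_\infty)^2$, including the use of $\Delta c\ge0$, come from \cite[Lemmata~2.11 and
3.1]{FLM}. A Lipschitz estimate for $n\mapsto c$ in $W^{2,p}$ appears in \cite{AKL}, and the
positive part in the signal equation is used in \cite{knosalla}. Incorporating boundary conditions
by duality is classical \cite{amann}, as is the weak formulation of the no-flux condition for
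drift--diffusion systems \cite{biler}. Passing from $L^p$ to $L^\infty$ by Duhamel's formula is
routine under homogeneous Neumann conditions \cite[Section~3]{BBTW}. Our contribution is to show
that this route is open for \eqref{sys} and removes most of the proof. Only textbook functional
analysis and linear results on the Laplace and heat equations are quoted; the latter are stated
where they are first needed.

\section{Global existence}\label{sec:ex}

From now on we assume \eqref{A}, write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and
$u_\pm\defs\max\{\pm u,0\}$, and fix
\[
 p\defs N+1,\qquad \kappa\defs\gamma\|g\|_{L^\infty(\partial\Om)} .
\]
Thus $p\ge2$ and $W^{2,p}(\Om)\hookrightarrow C^{1+1/p}(\Ombar)$. Constants $C$ may change from
line to line.

\subsection{Estimates for \texorpdfstring{$c$}{c}}

For $u\in C^0(\Ombar)$, the form
\[
 a_u(z,\varphi)\defs\io\nabla z\cdot\nabla\varphi+\io u_+z\varphi+\ibd gz\varphi
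\]
is coercive on $H^1(\Om)$, because $g>0$. By the Lax--Milgram lemma there is exactly one
$c[u]\in H^1(\Om)$ with
\begin{equation}\label{defc}
 a_u(c[u],\varphi)=\gamma\ibd g\varphi\qquad\text{for all }\varphi\in H^1(\Om).
\end{equation}
For $u\ge0$ this is the weak form of $\Delta c=uc$, $\partial_\nu c=(\gamma-c)g$. Note that
$c[0]=\gamma$.

Let $Rf$ denote the weak solution of $-\Delta z=f$, $\partial_\nu z+gz=0$. By linear elliptic
theory (\cite[Theorem~2.4.2.6]{grisvard}, \cite[Theorems~6.30 and 6.31]{GT}), the operators
\begin{equation}\label{R}
 R\colon L^p(\Om)\to W^{2,p}(\Om)\qquad\text{and}\qquad
 R\colon C^\theta(\Ombar)\to C^{2+\theta}(\Ombar),\quad 0<\theta\le\beta,
\end{equation}
are bounded. The following lemma contains all we need to know about the signal.

\begin{lemma}\label{lem:c}
There is $C>0$ such that all $u,v\in C^0(\Ombar)$ satisfy $0\le c[u]\le\gamma$,
$c[u]=\gamma-R(u_+c[u])$ and
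\begin{align}
 \io\nabla c[u]\cdot\nabla\varphi&\le\kappa\ibd\varphi
   \qquad\text{for all }0\le\varphi\in H^1(\Om),\label{sign}\\
 \|c[u]-c[v]\|_{W^{2,p}(\Om)}&\le C(1+\|v\|_p)\|u-v\|_p.\label{lipc}
\end{align}
Consequently $\|\nabla c[u]\|_\infty\le C\|u\|_p$, and $F(u)\defs u\nabla c[u]$ satisfies $F(0)=0$
and
\begin{equation}\label{lipF}
 \|F(u)-F(v)\|_p\le C(1+\|u\|_p+\|v\|_p)^2\|u-v\|_p .
\end{equation}
\end{lemma}

\begin{proof}
If $a_u(z,\varphi)\ge0$ for all $\varphi\ge0$, then $z\ge0$, as the choice $\varphi=z_-$ shows.
This comparison principle applies to $c[u]$. It also applies to $\gamma-c[u]$, because
$a_u(\gamma-c[u],\varphi)=\gamma\io u_+\varphi$. Hence $0\le c[u]\le\gamma$. The formula for $c[u]$
and \eqref{sign} can now be read off from \eqref{defc}.

The difference $z\defs c[u]-c[v]$ solves
\begin{equation}\label{diff}
 a_v(z,\varphi)=\io(v_+-u_+)\,c[u]\,\varphi\qquad\text{for all }\varphi\in H^1(\Om).
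\end{equation}
The function $\zeta\defs\gamma R|u-v|$ is nonnegative by comparison, and so
$a_v(\zeta\pm z,\varphi)\ge0$ for $\varphi\ge0$. Therefore $|z|\le\zeta$, and \eqref{R} gives
$\|z\|_\infty\le C\|u-v\|_p$. Since $z=R\big((v_+-u_+)c[u]-v_+z\big)$, another use of \eqref{R}
proves \eqref{lipc}. Taking $v=0$ bounds $\nabla c[u]$, and \eqref{lipF} follows from
$F(u)-F(v)=(u-v)\nabla c[u]+v\nabla z$.
\end{proof}

\subsection{The linear problem for \texorpdfstring{$n$}{n}}

Given $u_0\in C^0(\Ombar)$ and $f\in C^0([0,T];L^p(\Om;\R^N))$, consider
\begin{equation}\label{lin}
 u_t=\nabla\cdot(\nabla u-f)\ \text{ in }\Om\times(0,T),\qquad
 (\nabla u-f)\cdot\nu=0\ \text{ on }\partial\Om\times(0,T),\qquad u(0)=u_0 .
\end{equation}
A \emph{weak solution} is a function $u\in L^2((0,T);H^1(\Om))$ with
$u_t\in L^2((0,T);H^1(\Om)^*)$, $u(0)=u_0$ and
$\langle u_t,\varphi\rangle=-\io(\nabla u-f)\cdot\nabla\varphi$ for all $\varphi\in H^1(\Om)$ and
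almost all $t$. By Lions' theorem \cite[Theorem~10.9]{brezis} there is exactly one.

The Neumann heat semigroup $(\e^{t\Delta})_{t\ge0}$ is contractive, strongly continuous and
analytic on $C^0(\Ombar)$ \cite[Section~3.1.5]{lunardi}, and for $t>0$ it maps $L^2(\Om)$ boundedly
into $C^0(\Ombar)$. By \cite[Lemma~1.3(ii)]{winkler},
\begin{equation}\label{grad}
 \|\nabla\e^{t\Delta}\varphi\|_r\le
 C\Big(1+t^{-\frac12-\frac N2(\frac1q-\frac1r)}\Big)\e^{-\lambda_1t}\|\varphi\|_q
 \qquad\text{for }t>0,\ 1\le q\le r\le\infty .
\end{equation}
We take $q=1$ and $r=\frac p{p-1}$. Since $L^1(\Om)^*=L^\infty(\Om)$, the identity
\[
 \io(S(t)f)\,\varphi=\io f\cdot\nabla\e^{t\Delta}\varphi\qquad\text{for all }\varphi\in L^1(\Om)
\]
defines a linear operator $S(t)$ on $L^p(\Om;\R^N)$ with
\begin{equation}\label{S}
 \|S(t)f\|_\infty\le k(t)\|f\|_p,\qquad
 k(t)\defs C\big(1+t^{-1+\frac1{2p}}\big)\e^{-\lambda_1t},\qquad \int_0^\infty k<\infty .
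\end{equation}
No boundary condition on $f$ is involved. By symmetry of the semigroup,
$S(t+s)=\e^{s\Delta}S(t)$. Hence $t\mapsto S(t)f$ is continuous from $(0,\infty)$ to $C^0(\Ombar)$.

\begin{lemma}\label{lem:duhamel}
The weak solution of \eqref{lin} belongs to $C^0(\Ombar\times[0,T])$ and is given by
\begin{equation}\label{duhamel}
 u(t)=\e^{t\Delta}u_0+\int_0^tS(t-s)f(s)\ds .
\end{equation}
If $\Phi\in C^1(\R)$ and $\Phi'$ is locally Lipschitz, then $\io\Phi(u)$ is absolutely continuous
in $t$, with
\begin{equation}\label{chain}
 \ddt\io\Phi(u)=-\io(\nabla u-f)\cdot\nabla\Phi'(u)\qquad\text{a.e.\ in }(0,T).
\end{equation}
If $u_0\ge0$ and $f=ub$ with a bounded field $b$, then $u\ge0$.
\end{lemma}

\begin{proof}
If $\varphi$ is a Neumann eigenfunction with eigenvalue $\lambda$, then
$\ddt\io u\varphi=-\lambda\io u\varphi+\io f\cdot\nabla\varphi$. Solving this ODE shows that both
sides of \eqref{duhamel} have the same Fourier coefficients, so they coincide. The right-hand side
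is continuous with values in $C^0(\Ombar)$ by \eqref{S} and dominated convergence. As $u$ is
bounded, \eqref{chain} is the usual chain rule, obtained by mollifying in time. For
$\Phi(s)=\frac12s_-^2$ and $f=ub$ it gives
\[
 \frac12\ddt\io u_-^2=-\io|\nabla u_-|^2+\io u_-\,b\cdot\nabla u_-\le\frac14\|b\|_\infty^2\io u_-^2,
\]
and Gr\"onwall's inequality proves the last claim.
\end{proof}

By uniqueness, \eqref{duhamel} may be restarted at any time. We next relate weak and classical
solutions. We call a function \emph{H\"older for $t>0$} if it is H\"older continuous in
$\Ombar\times[\eps,T]$ for each $\eps\in(0,T)$.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
 \item[(i)] The weak solution $u$ of \eqref{lin} is H\"older for $t>0$.
 \item[(ii)] If $f$ is H\"older for $t>0$, then so is $\nabla u$.
 \item[(iii)] Let $I$ be a compact time interval. Suppose that some functions
 $u\in C^{1,0}(\Ombar\times I)\cap C^{2,1}(\Om\times I)$ and
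 $f\in C^0(\Ombar\times I)\cap C^{1,0}(\Om\times I)$ satisfy $u_t=\nabla\cdot(\nabla u-f)$ in
 $\Om\times I$. Then $u$ is a weak solution on $I$ if and only if $(\nabla u-f)\cdot\nu=0$ on
 $\partial\Om\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,x'\in\Ombar$, $\eps\le t\le t'\le T$ and $h\defs(|x-x'|+t'-t)^{1/2}$. As $u$ is bounded,
we may assume $0<h\le\min\{\eps,1\}$. For $s\in[t,t']$ put $v(s)\defs\e^{(s-t+h)\Delta}u(t-h)$.
Restarting \eqref{duhamel} at $t-h$ gives
$\|u(s)-v(s)\|_\infty\le C\int_0^{2h}k\le Ch^{1/(2p)}$. Moreover, $|\nabla v|+|v_s|\le C/h$ by
\eqref{grad} and analyticity. Hence
\[
 |u(x,t)-u(x',t')|\le Ch^{1/(2p)}+\frac Ch\,h^2\le Ch^{1/(2p)} .
\]

(ii) This is the Schauder estimate for the linear conormal problem
\cite[Theorem~6.46]{lieberman}; see also \cite[Theorem~1.1]{lieberman87}. It is applied to $\xi u$,
where $\xi=\xi(t)$ is a smooth cut-off vanishing near $t=0$. This function has zero initial data,
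the H\"older continuous field $\xi f$ in place of $f$, and the bounded source $\xi'u$.

(iii) Let $\varphi\in C^1(\Ombar)$ and $[t_1,t_2]\subset I$. Integrating by parts in
$\{x\in\Om:\operatorname{dist}(x,\partial\Om)>\eta\}$ and letting $\eta\searrow0$ yields
\[
 \Big[\io u\varphi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\io(\nabla u-f)\cdot\nabla\varphi
 =\int_{t_1}^{t_2}\!\ibd\varphi\,(\nabla u-f)\cdot\nu .
\]
Both implications follow, since $C^1(\Ombar)$ is dense in $H^1(\Om)$.
\end{proof}

\subsection{Existence and boundedness of mild solutions}

We can now treat \eqref{sys} as the integral equation
\begin{equation}\label{mild}
 n(t)=\e^{t\Delta}n_0+\int_0^tS(t-s)F(n(s))\ds .
\end{equation}

\begin{lemma}\label{lem:global}
Equation \eqref{mild} has exactly one solution $n\in C^0(\Ombar\times[0,\infty))$. It is
nonnegative and bounded, and $\io n(t)=m\defs\io n_0$ for all $t\ge0$.
\end{lemma}

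\begin{proof}
\emph{Local existence.} Let $M\defs\|n_0\|_\infty+1$. By \eqref{lipF}, the map
$F\colon C^0(\Ombar)\to L^p(\Om;\R^N)$ has a Lipschitz constant $L$ on the closed ball of radius
$M$. Choose $T>0$ with $LM\int_0^Tk\le\frac12$. By \eqref{S}, the right-hand side of \eqref{mild}
is then a contraction of the closed ball of radius $M$ in $C^0(\Ombar\times[0,T])$ into itself. The
same estimate shows that two continuous solutions which agree up to some time agree slightly
longer. Since $T$ depends on $n_0$ only through $M$, we obtain a unique maximal solution on some
interval $[0,\Tmax)$, and $\Tmax=\infty$ if this solution is bounded.

Put $c(t)\defs c[n(t)]$. On compact subintervals of $[0,\Tmax)$, the field $\nabla c$ is bounded
and $n$ is the weak solution of \eqref{lin} with $f=n\nabla c$. Thus $n\ge0$ by
Lemma~\ref{lem:duhamel}, and \eqref{chain} with $\Phi(s)=s$ shows that mass is conserved.

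\emph{Boundedness.} Let $v\defs n^{p/2}$. We use \eqref{chain} with $\Phi(s)=s^p$, then
\eqref{sign} with $\varphi=n^p$, and finally Lemma~\ref{lem:ehrling}:
\begin{align*}
 \ddt\io n^p&=-\frac{4(p-1)}p\io|\nabla v|^2+(p-1)\io\nabla c\cdot\nabla n^p\\
 &\le-2\io|\nabla v|^2+(p-1)\kappa\ibd v^2\;\le\;-\io n^p+Cm^p ,
\end{align*}
with $C$ independent of $t$. Hence $\io n^p\le\max\{\io n_0^p,\,Cm^p\}$. By \eqref{lipF},
$K\defs\sup_{t<\Tmax}\|F(n(t))\|_p$ is finite, and \eqref{mild} and \eqref{S} give
\[
 \|n(t)\|_\infty\le\|n_0\|_\infty+K\int_0^\infty k\qquad\text{for all }t<\Tmax.\qedhere
\]
\end{proof}

\subsection{Regularity and uniqueness. Proof of Theorem~\ref{th:ex}}

It remains to check that mild and classical solutions are the same.

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Take $n$ from Lemma~\ref{lem:global} and let $c(t)\defs c[n(t)]$. Nonnegativity and boundedness of
$n$ and $c$, and boundedness of $\nabla c$, are contained in Lemmata~\ref{lem:c} and
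\ref{lem:global}.

\emph{Regularity.} Fix $T>0$. By Lemma~\ref{lem:reg}(i), $n$ is H\"older for $t>0$. By
\eqref{lipc} and $W^{2,p}(\Om)\hookrightarrow C^{1+1/p}(\Ombar)$, so are $c$ and $\nabla c$. In
particular, on each interval $[\eps,T]$ the map $t\mapsto(nc)(t)$ is continuous into
$C^\theta(\Ombar)$ for small $\theta>0$. Thus $c=\gamma-R(nc)$ belongs to
$C^{2,0}(\Ombar\times(0,T])$ by \eqref{R}, and it satisfies its equation and boundary condition
pointwise.

Lemma~\ref{lem:reg}(ii) with $f=n\nabla c$ shows that $\nabla n$ is H\"older for $t>0$. Therefore
the distributional identity
\[
 n_t-\Delta n=-\nabla n\cdot\nabla c-n^2c
\]
has a locally H\"older continuous right-hand side, and interior Schauder theory for the heat
equation \cite[Chapter~IV]{LSU} gives $n\in C^{2,1}(\Om\times(0,T))$. The boundary condition for
$n$ holds by Lemma~\ref{lem:reg}(iii).

\emph{Uniqueness.} Let $(\tilde n,\tilde c)$ be any classical solution in the class \eqref{class}.
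By Lemma~\ref{lem:reg}(iii), $\tilde n$ is a weak solution with $f=\tilde n\nabla\tilde c$ on each
interval $[\eps,T]$, where $\nabla\tilde c$ is bounded. For small $\eps$ we have $\tilde n>0$ in
$\Ombar\times[0,\eps]$ by continuity, so Lemma~\ref{lem:duhamel} gives $\tilde n\ge0$ throughout.
Hence $\tilde c(t)=c[\tilde n(t)]$ for $t>0$, and
\[
 \tilde n(t)=\e^{(t-\eps)\Delta}\tilde n(\eps)+\int_\eps^tS(t-s)F(\tilde n(s))\ds
 \qquad\text{for }t>\eps.
\]
Letting $\eps\searrow0$ shows that $\tilde n$ solves \eqref{mild}. Thus $\tilde n=n$ and
$\tilde c=c$.
\end{proof}

\section{Large time behaviour. Proof of Theorem~\ref{th:conv}}\label{sec:conv}

The following facts on steady states are due to \cite{BL}. We include the proof, which is brief
once Lemma~\ref{lem:c} is available. Uniqueness under \eqref{small} will be a by-product of
convergence.

\begin{lemma}\label{lem:stat}
For each $m>0$, problem \eqref{stat} has a solution in $(C^1(\Ombar)\cap C^2(\Om))^2$ with
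$\io n_\infty=m$. Every such solution satisfies $c_\infty=c[n_\infty]$, and
$\mu\defs\min_{\Ombar}n_\infty$ fulfils
\begin{equation}\label{mu}
 0<\mu\le\frac m{|\Om|}\qquad\text{and}\qquad n_\infty\le\e^\gamma\mu .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:c}, $\psi\mapsto c\big[m\e^\psi/\io\e^\psi\big]$ is a continuous map of
$\{\psi\in C^0(\Ombar):0\le\psi\le\gamma\}$ into itself whose range is bounded in $C^1(\Ombar)$.
Schauder's theorem provides a fixed point $c_\infty$. Put
$n_\infty\defs m\e^{c_\infty}/\io\e^{c_\infty}$. Both functions lie in $C^2(\Ombar)$ by \eqref{R},
and they solve \eqref{stat} because $\nabla n_\infty=n_\infty\nabla c_\infty$.

Conversely, given a solution, Lemma~\ref{lem:reg}(iii) allows us to test the first equation with
$\varphi\defs n_\infty\e^{-c_\infty}$. This gives $\io\e^{c_\infty}|\nabla\varphi|^2=0$. So
$n_\infty$ is a constant multiple of $\e^{c_\infty}$, and the constant is positive since $m>0$.
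Hence $c_\infty=c[n_\infty]$, and \eqref{mu} follows from $0\le c_\infty\le\gamma$.
\end{proof}

Let $(n,c)$ be the solution from Theorem~\ref{th:ex}, and let $(n_\infty,c_\infty)$ be any steady
state as in Lemma~\ref{lem:stat} with the same mass. Put $w\defs n-n_\infty$ and
$z\defs c-c_\infty$. Then $w$ has mean zero and is the weak solution of \eqref{lin} with
\[
 f=F(n)-F(n_\infty)=w\nabla c+n_\infty\nabla z .
\]
Both terms of $f$ can be absorbed directly into the dissipation.

\begin{lemma}\label{lem:decay}
If \eqref{small} holds, then $\|w(t)\|_2\le\e^{-\delta\lambda_1t}\|w(0)\|_2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Taking $u=n(t)$, $v=n_\infty$ and $\varphi=z$ in \eqref{diff} gives
\[
 \io|\nabla z|^2+\mu\io z^2\le\gamma\io|w||z|\le\mu\io z^2+\frac{\gamma^2}{4\mu}\io w^2 .
\]
By \eqref{mu} and \eqref{poincare}, therefore,
\[
 \|n_\infty\nabla z\|_2\le\e^\gamma\mu\cdot\frac{\gamma}{2\sqrt\mu}\,\|w\|_2
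 \le\frac{\gamma\e^\gamma}2\sqrt{\frac m{\lambda_1|\Om|}}\;\|\nabla w\|_2 .
\]
Moreover, \eqref{sign} and \eqref{poincare} show that
$\io\nabla c\cdot\nabla w^2\le\kappa\ibd w^2\le\kappa C_\Om\|\nabla w\|_2^2$. Using \eqref{chain}
with $\Phi(s)=s^2/2$, we conclude that
\[
 \frac12\ddt\io w^2=-\io|\nabla w|^2+\frac12\io\nabla c\cdot\nabla w^2
   +\io n_\infty\nabla z\cdot\nabla w
 \le-\delta\io|\nabla w|^2\le-\delta\lambda_1\io w^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Let $\omega\defs2\delta\lambda_1/p$. Since $w$ is bounded, Lemma~\ref{lem:decay} gives
\[
 \|w(t)\|_p\le\|w(t)\|_\infty^{1-2/p}\|w(t)\|_2^{2/p}\le C\e^{-\omega t}.
\]
By \eqref{lipc} and \eqref{lipF}, also $\|z(t)\|_{C^1(\Ombar)}+\|f(t)\|_p\le C\e^{-\omega t}$. For
$t\ge1$, restarting \eqref{duhamel} at $t-1$ yields
\[
 \|w(t)\|_\infty\le C\|w(t-1)\|_2+\int_0^1k(s)\|f(t-s)\|_p\ds\le C\e^{-\omega t},
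\]
and for $t<1$ boundedness of $w$ suffices. This proves the asserted estimate. Every steady state of
mass $m$ is thus the limit of the same solution $(n,c)$, so there is only one.

Finally, $\delta$ is decreasing in each of $m$, $\|g\|_{L^\infty(\partial\Om)}$ and $\gamma$. For
(i) and (ii) it is therefore enough to achieve
\[
 C_\Om\gamma_0C_g+\gamma_0\e^{\gamma_0}\sqrt{\frac{m_0}{\lambda_1|\Om|}}<2 .
\]
The left-hand side tends to zero as $\gamma_0\to0$ for fixed $(m_0,C_g)$, and as
$(m_0,C_g)\to(0,0)$ for fixed $\gamma_0$.
\end{proof}

\appendix
\section{A trace inequality}\label{sec:app}

Because Lemma~\ref{lem:global} uses only one exponent, we need no information on the constant in
the following inequality of Ehrling type. The usual compactness argument is therefore enough.

\begin{lemma}\label{lem:ehrling}
For every $K>0$ there is $C>0$ such that
\[
 \io v^2+K\ibd v^2\le2\io|\nabla v|^2+C\Big(\io|v|^{2/p}\Big)^p
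 \qquad\text{for all }v\in H^1(\Om).
\]
\end{lemma}

\begin{proof}
Otherwise, by homogeneity, there are $v_j\in H^1(\Om)$, $j\in\mathbb N$, with
\[
 1=\io v_j^2+K\ibd v_j^2>2\io|\nabla v_j|^2+j\Big(\io|v_j|^{2/p}\Big)^p .
\]
This sequence is bounded in $H^1(\Om)$. The embedding into $L^2(\Om)$ and the trace map into
$L^2(\partial\Om)$ are compact, so a subsequence converges in both spaces, and almost everywhere,
to some $v\in H^1(\Om)$. Then $\io v^2+K\ibd v^2=1$, while Fatou's lemma gives $v=0$, a
contradiction.
\end{proof}

\end{document}
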